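# The general four-derivative invariant of six-dimensional $\mathcal N=(1,0)$ supergravity with tensor multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to field redefinitions, the bosonic four-derivative Lagrangians that have a first-order supersymmetric completion in six-dimensional $\mathcal N=(1,0)$ supergravity with any number $n\geq1$ of tensor multiplets. Each is the sum of a Green–Schwarz invariant, labelled by a constant vector, and a quartic interaction, labelled by an arbitrary function of $n+1$ variables that is homogeneous of degree three. All of these occur. For $n=1$ every quartic interaction is realised off shell, since the Ricci tensor squared times any function of the dilaton has an off-shell completion. On shell, the four curvature squared invariants of arXiv:1808.00459 span a three-dimensional subspace of this infinite-dimensional space. It follows that the coefficient of the Riemann tensor squared is linear in the moduli, and that the four-derivative corrections to supersymmetric solutions depend only on the Green–Schwarz vector.

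## 1 Introduction

Six-dimensional $\mathcal N=(1,0)$ supergravity describes the low-energy physics of many string and F-theory vacua. Its first corrections carry four derivatives. They include the Green–Schwarz counterterm, they shift the entropy of black strings, and they enter tests of heterotic/type IIA duality [2]. For these applications one needs to know which corrections supersymmetry allows and how they may depend on the scalars.

The known invariants come from explicit constructions, reviewed in [3]. With one tensor multiplet, the theory has an off-shell formulation based on the dilaton-Weyl and linear multiplets [4]. In that setting Butter, Novak, Ozkan, Pang and Tartaglino-Mazzucchelli [1] described the Riemann squared [5], scalar curvature squared [6] and Gauss–Bonnet [7] invariants. They also found a fourth invariant with a different dilaton dependence. Chang, Sezgin and Tanii [8] then showed that the Riemann squared and Gauss–Bonnet invariants differ on shell by a nonzero quartic polynomial. Bossard, Kleinschmidt and Sezgin [9] constructed the Green–Schwarz invariant for any number of tensor multiplets. In five dimensions, Cai et al. [10] isolated several $F^4$ invariants and found that these leave certain BPS black holes uncorrected. None of these works proves that its list is complete.

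Here we give the complete list for any number $n\ge1$ of tensor multiplets. The scalars form a unit timelike vector $v^I$ in $\mathbb R^{1,n}$. The scalar gradient and self-dual three-form of each tensor multiplet combine into a $4\times4$ matrix $M_{\alpha\beta}$. Our main result is the following.

*A bosonic four-derivative Lagrangian, of the class specified in section 2.2, has a supersymmetric completion at first order if and only if*

$$
\mathcal L\simeq\mathcal L_{\rm GS}[b]+e\,F_{IJKL}(v)\,{\rm Det}(M^I,M^J,M^K,M^L). \tag{1.1}
$$

*Here $b_I$ is constant, and $F_{IJKL}$ is the fourth derivative of a smooth function $F$ on the future timelike cone that is homogeneous of degree three. The vector $b$ is unique, and $F$ is unique up to a cubic polynomial.*

The symbol $\simeq$ means equality up to total derivatives and two-derivative field equations, and Det is the polarised determinant.

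For $n=1$ we also obtain an off-shell statement. For every smooth function $h$ of the dilaton there is an off-shell invariant $S_h$ whose curvature squared term in the Einstein frame is $h(\phi)R_{ab}R^{ab}$, and

$$
S_h\simeq\frac12\int d^6x\,e\,(h''+4h'+3h)\det M . \tag{1.2}
$$

The fourth invariant of [1] is the case of constant $h$.

Two ingredients of the proof are borrowed. The first is the use of amplitudes to constrain moduli dependence, developed for theories with more supersymmetry in [11]. The second is the full superspace integral. Kuzenko, Novak and Theisen [12] noted that such integrals give four-derivative invariants in six dimensions. They govern the rigid tensor branch [13], and integrals of functions of the dilaton were studied in half-maximal supergravity in [14]. What we add is their evaluation and the proof that, together with the Green–Schwarz invariants, they exhaust all possibilities.

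Section 2 describes the theory and the Ward identities we need. Section 3 brings a general Lagrangian to a normal form, and section 4 shows that supersymmetry forces (1.1). Section 5 shows that every $F$ occurs. The off-shell invariants are treated in section 6 and supersymmetric solutions in section 7. Appendix A lists the quartic contact amplitudes. Appendix B evaluates the fourth invariant of [1], which provides an independent check.

## 2 $\mathcal N=(1,0)$ supergravity with tensor multiplets

### 2.1 The two-derivative theory

We use the theory of [15] in the normalisation of [9]. The signature is mostly plus and spheres have positive curvature, so our $R_{ab}$ is minus the $\mathcal R_{ab}$ of [1].

The scalars take values in the hyperboloid $\mathbb H^n=\{v^Iv_I=-1,\ v^0>0\}$, with orthonormal tangent frame $v_I^r$, $r=1,\dots,n$. We call $r$ a flavour index. There are $n+1$ two-forms $B^I$, and we set

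$$
dv_I=v_I^rP^r,\qquad T=v_I\,dB^I,\qquad H^r=v_I^r\,dB^I . \tag{2.1}
$$

On shell $T$ is anti-self-dual and $H^r$ is self-dual. We count these conditions among the field equations. The other bosonic equations are

$$
\begin{gathered}
R_{ab}=P^r_aP^r_b+\tfrac14\big(H^r_{acd}H^r_b{}^{cd}+T_{acd}T_b{}^{cd}\big),\qquad \nabla^aP_a^r=\tfrac16H^r_{abc}T^{abc},\\
dT=P^r\wedge H^r,\qquad \nabla\wedge H^r=P^r\wedge T .
\end{gathered}\tag{2.2}
$$

In four-component spinor notation $H^r_{\alpha\beta}$ and $T^{\alpha\beta}$ are symmetric, while $P^r_{\alpha\beta}$ is antisymmetric. In a bosonic background the tensorini transform as

$$
\delta\chi^{r\,i}_\alpha\propto M^r_{\alpha\beta}\,\xi^{\beta i},\qquad M^r:=P_a^r\gamma^a+\tfrac1{12}H^r_{abc}\gamma^{abc}. \tag{2.3}
$$

We write $M^I=v^I_rM^r$ and

$$
{\rm Det}(M_1,M_2,M_3,M_4):=\tfrac1{4!}\,\varepsilon^{\alpha_1\cdots\alpha_4}\varepsilon^{\beta_1\cdots\beta_4}(M_1)_{\alpha_1\beta_1}\cdots(M_4)_{\alpha_4\beta_4}. \tag{2.4}
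$$

For a single multiplet, with $P^2=P^aP_a$ and $H^2_{ab}=H_{acd}H_b{}^{cd}$, appendix A gives

$$
\det M=(P^2)^2+P^aP^bH^2_{ab}+\tfrac1{24}H^2_{ab}H^{2\,ab}. \tag{2.5}
$$

### 2.2 Four-derivative invariants

Give weight one to a derivative and weight one half to a fermion. By an *invariant* we mean a local functional of weight four that is invariant under local supersymmetry and the bosonic gauge symmetries, up to the two-derivative field equations. Such a functional deforms the theory consistently at first order. Terms proportional to field equations correspond to field redefinitions.

We take the bosonic Lagrangian to be a covariant scalar plus a Green–Schwarz term proportional to $b_IB^I\wedge{\rm tr}\,R\wedge R$. The scalar is any polynomial in $P^r$, $H^r$, $T$, the Riemann tensor and their covariant derivatives. Its coefficients are arbitrary smooth tensor fields on $\mathbb H^n$. We assume no global symmetry.

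We use one existence result, from [9]. If $b_Iv^I$ is nowhere zero, there is an invariant whose Green–Schwarz term has vector $b$ and whose Riemann squared term is $b_Iv^IR_{abcd}R^{abcd}$. The hypothesis holds for every timelike $b$. Choosing a basis of timelike vectors and extending linearly defines an invariant $\mathcal L_{\rm GS}[b]$ for all $b$. After subtracting it, we need only classify invariants with a covariant bosonic Lagrangian.

### 2.3 States and Ward identities

We expand about Minkowski space with the scalars at an arbitrary point $\phi_0\in\mathbb H^n$, and use six-dimensional spinor helicity [16]. A null momentum is an antisymmetric matrix $p_{\alpha\beta}$ of rank two. Let $\Lambda_p$ be its image, and let $\tilde\Lambda_p$ be the space of upper-index spinors annihilating $\Lambda_p$. With $\lambda,\mu\in\Lambda_p$ and $\tilde\lambda\in\tilde\Lambda_p$, the bosonic states are spanned by

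$$
\text{tensor multiplet: }\ M_{\alpha\beta}=\lambda_\alpha\mu_\beta,\qquad\quad
\text{graviton multiplet: }\ \tilde\lambda^\alpha\tilde\lambda^\beta\lambda_\gamma\mu_\delta . \tag{2.6}
$$

In the first case the symmetric part is $H$ and the antisymmetric part is $i\phi\,p$, where $\phi$ is the scalar fluctuation. In the second case the part symmetric in $\gamma\delta$ is the linearised Weyl tensor. The antisymmetric part is a nonzero multiple of $T^{\alpha\beta}p_{\gamma\delta}$.

Each multiplet is the product of a fixed little-group representation with a module containing two bosons $|\mu\rangle$ and two fermions $|i\rangle$. Supersymmetry acts only on this module. For a commuting complex spinor $\xi^\alpha$, the two charges $Q^i=\xi^\alpha Q^i_\alpha$ anticommute and act, up to normalisation, as

$$
Q^i|\mu\rangle=(\xi\cdot\mu)\,|i\rangle,\qquad Q^i|j\rangle=\varepsilon^{ij}|z\rangle,\qquad z_\alpha:=p_{\alpha\beta}\xi^\beta . \tag{2.7}
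$$

Let $A(\mu_1,\dots,\mu_N)$ be a tree amplitude of bosons at first order in the deformation, with the other labels suppressed. It depends only on the bosonic Lagrangian modulo $\simeq$. Tree amplitudes are annihilated by the total $Q^i$ [16, 17].

For $N=3$ we use complex momenta. The Ward identity then states that the cubic vertex is invariant under linearised supersymmetry, once the quadratic terms have been removed by a field redefinition. This removal is possible because the quadratic terms vanish on the free field equations.

We need two consequences. The first is

$$
A=0\quad\text{if }\ \xi\cdot\mu_j=0\text{ for all }j\ \text{ and }\ z_j\neq0\text{ for some }j. \tag{2.8}
$$

Indeed, all legs are then annihilated by $Q^1$. A leg with $z_j\ne0$ has $\mu_j\propto z_j$, so it is $Q^1$-exact.

The second is

$$
(\xi\cdot\mu_1)\,A(z_1,\mu_2,z_3,\dots,z_N)=(\xi\cdot\mu_2)\,A(\mu_1,z_2,z_3,\dots,z_N). \tag{2.9}
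$$

To prove it, take the state $\Psi=(\mu_1,\mu_2,z_3,\dots,z_N)$. The charges annihilate legs $3,\dots,N$, so inside the amplitude their action on leg 1 is minus their action on leg 2. Using this twice gives $A(Q^1_{(1)}Q^2_{(1)}\Psi)=A(Q^1_{(2)}Q^2_{(2)}\Psi)$, which is (2.9) by (2.7).

## 3 A normal form for four-derivative Lagrangians

We first remove everything that can be removed without using supersymmetry. The field equations express the Ricci tensor, and the divergences and curls of $P,H,T$, as bilinears. The remaining fields of weight one and two are

$$
P:\mathbf 6,\quad H:\mathbf{10},\quad T:\overline{\mathbf{10}},\qquad
\nabla P:\mathbf{20'},\quad\nabla H:\mathbf{45},\quad\nabla T:\overline{\mathbf{45}},\quad C:\mathbf{84}, \tag{3.1}
$$

where $C$ is the Weyl tensor. We need the products

$$
\begin{aligned}
\mathbf6\otimes\mathbf6&=\mathbf1+\mathbf{15}+\mathbf{20'},&\mathbf6\otimes\mathbf{10}&=\mathbf{15}+\mathbf{45},\\
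\mathbf{10}\otimes\mathbf{10}&=\mathbf{20'}+\mathbf{35}+\mathbf{45},&\mathbf{10}\otimes\overline{\mathbf{10}}&=\mathbf1+\mathbf{15}+\mathbf{84},
\end{aligned}\tag{3.2}
$$

and their conjugates. In $\mathbf{10}\otimes\mathbf{10}$ the $\mathbf{45}$ is the antisymmetric part.

Integrating by parts, we may assume that no factor has weight above two. We then order terms by their number of factors. Using a field equation or differentiating a coefficient function increases that number, and $\approx$ denotes equality up to such terms.

The terms with two factors are $C^2$, $\nabla P\cdot\nabla P$ and $\nabla H\cdot\nabla T$. We trade $C^2$ for the Gauss–Bonnet density $E_4=R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2$. The other two integrate by parts to $P\cdot\Box P$ and $H\cdot\Box T$. By the Weitzenböck formula and (2.2), these have at least three factors.

By (3.2), the terms with three factors are of the types

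$$
CHT,\quad(\nabla P)PP,\quad(\nabla P)HH,\quad(\nabla P)TT,\quad(\nabla H)PT,\quad(\nabla T)PH,\quad(\nabla T)HH . \tag{3.3}
$$

Each type has one contraction for given flavours. The type $(\nabla H)TT$ is absent because there is only one field $T$. All but the first are divergences:

$$
\begin{aligned}
\nabla^a\big(P^r_a\,P^s\!\cdot\! P^t\big)&\approx Y_{s,rt}+Y_{t,rs},\qquad Y_{r,st}:=(\nabla^aP^{r\,b})P^s_aP^t_b,\\
\nabla^a\big(P^{r\,b}H^s_{acd}H^t_b{}^{cd}\big)&\approx(\nabla^aP^{r\,b})H^s_{acd}H^t_b{}^{cd},\\
\nabla^a\big(P^{r\,b}H^s_{acd}T_b{}^{cd}\big)&\approx\tfrac13P^{r\,b}H^{s\,acd}\nabla_bT_{acd},\\
\nabla^{\alpha\beta}\big(T^{\gamma\delta}H^r_{\alpha\gamma}H^s_{\beta\delta}\big)&\approx(\nabla^{\alpha\beta}T^{\gamma\delta})H^r_{\alpha\gamma}H^s_{\beta\delta}.
\end{aligned}\tag{3.4}
$$

The second and third lines also hold with $H$ and $T$ interchanged. The third uses $dT\approx0$. The omitted Leibniz terms are either field equations or of types absent from (3.3). The three cyclic versions of the first line can be solved for $Y_{r,st}$.

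Every covariant Lagrangian can therefore be written as

$$
e^{-1}\mathcal L\simeq c(\phi)\,E_4+c_r(\phi)\,C^{\alpha\beta}{}_{\gamma\delta}H^r_{\alpha\beta}T^{\gamma\delta}+V(\phi;P,H,T), \tag{3.5}
$$

where $V$ is a quartic polynomial in $P,H,T$ with no further derivatives.

## 4 Constraints from supersymmetry

Suppose now that (3.5) is the bosonic part of an invariant.

### 4.1 Three-point amplitudes

Let $\kappa_1,\dots,\kappa_4$ be a basis of lower-index spinors, with dual basis $\kappa^\alpha$, and write $\kappa_{\alpha\beta}=\kappa_\alpha\wedge\kappa_\beta$. Vectors are bivectors, and we normalise their scalar product so that $\kappa_{12}\cdot\kappa_{34}=-\kappa_{13}\cdot\kappa_{24}=\kappa_{14}\cdot\kappa_{23}=1$. Take

$$
\begin{gathered}
p_1=\kappa_{12},\qquad p_2=\kappa_{13},\qquad p_3=-\kappa_{12}-\kappa_{13},\\
\mu_1=\kappa_2,\qquad\mu_2=\kappa_3,\qquad\mu_3=\kappa_2+\kappa_3 .
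\end{gathered}\tag{4.1}
$$

These satisfy (2.8) with $\xi=\kappa^1$. The amplitude must therefore vanish for every choice of the $\lambda_j$ and $\tilde\lambda_j$.

First put all three legs in the graviton multiplet. Only $c(\phi_0)E_4$ contributes. For graviton polarisations $a_j\otimes a_j$ its amplitude is a nonzero multiple of [18]

$$
c(\phi_0)\,\big[(a_1\!\cdot\! a_2)(a_3\!\cdot\! p_1)+\text{cyclic}\big]\,(a_1\!\cdot\! p_2)(a_2\!\cdot\! p_3)(a_3\!\cdot\! p_1). \tag{4.2}
$$

A state (2.6) with $\lambda=\mu$ has $a=\mu\wedge y$, where $y\notin\Lambda_p$ and $\tilde\lambda\cdot y=0$. Choose $y_1=\kappa_3+\kappa_4$ and $y_2=y_3=\kappa_4$, which fixes the $\tilde\lambda_j$. Set $\lambda_2=\mu_2$, $\lambda_3=\mu_3$ and $\lambda_1=\kappa_1$. The required amplitude is then proportional to the term linear in $\tau$ of (4.2), evaluated on

$$
a_1=(\kappa_2+\tau\kappa_1)\wedge(\kappa_3+\kappa_4),\qquad a_2=\kappa_{34},\qquad a_3=\kappa_{24}+\kappa_{34}. \tag{4.3}
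$$

Here $a_1\cdot p_2=a_2\cdot p_3=-1$ and $a_3\cdot p_1=1$. Also $a_1\cdot a_2=a_2\cdot a_3=0$ and $a_3\cdot a_1=-\tau$. Thus (4.2) equals $c(\phi_0)\,\tau$. Since $\phi_0$ is arbitrary, $c=0$.

Next put leg 3 in a tensor multiplet, and choose

$$
\lambda_1=\mu_1,\quad\tilde\lambda_1=\kappa^3,\qquad\lambda_2=\kappa_1,\quad\tilde\lambda_2=\kappa^2,\qquad\lambda_3=\mu_3 .
$$

Leg 1 is a pure graviton, leg 2 has $T\neq0$, and leg 3 is a pure $H$. The amplitude is a nonzero multiple of $c_r(\tilde\lambda_1\cdot\lambda_3)^2(\tilde\lambda_2\cdot\lambda_1)^2=c_r$. Hence $c_r=0$.

### 4.2 Four-point amplitudes

With no cubic vertices left, the four-point amplitudes are the contact terms of $V(\phi_0)$. Appendix A shows that the only quartic polynomials with vanishing amplitudes are the wedge products $P\wedge P\wedge P\wedge H$ and $P\wedge P\wedge P\wedge T$.

Fix generic momenta and write $\langle\mu_1\mu_2\mu_3\mu_4\rangle$ for the determinant of four spinors. When it vanishes, some $\xi\neq0$ annihilates all $\mu_j$. Since $\Lambda_{p_1}$ and $\Lambda_{p_2}$ together span the spinor space, $z_1$ and $z_2$ are not both zero. By (2.8), $A$ then vanishes. Both $A$ and the determinant are multilinear in the $\mu_j$, and a multilinear polynomial has no repeated factors. Therefore

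$$
A=\langle\mu_1\mu_2\mu_3\mu_4\rangle\,K, \tag{4.4}
$$

with $K$ independent of the $\mu_j$.

Suppose leg $j$ lies in the graviton multiplet. For $\lambda_j=\mu_j$ it is a pure graviton, and then $A=0$ because $V$ does not contain the Weyl tensor. As $K$ does not depend on $\mu_j$, it vanishes for generic $\lambda_j$, and so identically. All amplitudes with a leg $T$ therefore vanish.

Suppose instead that all four legs lie in tensor multiplets. Exchanging $\lambda_j\leftrightarrow\mu_j$ on every leg reverses $P$ and fixes $H$. By appendix A, the terms odd in $P$ have zero amplitude, so $A$ is symmetric under this exchange. With (4.4) this gives

$$
A=G_{r_1r_2r_3r_4}\,\langle\lambda_1\lambda_2\lambda_3\lambda_4\rangle\langle\mu_1\mu_2\mu_3\mu_4\rangle , \tag{4.5}
$$

where $G$ could a priori depend on the momenta.

Setting $\lambda_j=\mu_j$ selects the $H^4$ term of $V$. That term has a unique Lorentz structure, with amplitude $\langle\lambda_1\lambda_2\lambda_3\lambda_4\rangle^2$. Hence $G$ is independent of the momenta and totally symmetric. Since (4.5) is the amplitude of $G_{rstq}{\rm Det}(M^r,M^s,M^t,M^q)$, we conclude that

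$$
\mathcal L\simeq e\,G_{rstq}(\phi)\,{\rm Det}(M^r,M^s,M^t,M^q)+\Omega_I\wedge dB^I . \tag{4.6}
$$

The wedge products have been collected into pull-backs of three-forms $\Omega_I$ on $\mathbb H^n$.

### 4.3 Five-point amplitudes

An exact $\Omega_I$ gives a total derivative, so we may arrange that $\Omega_I(\phi_0)=0$. The five-point amplitudes then receive three kinds of contribution:

- contact terms from $d\Omega_I(\phi_0)$;
- contact terms from $\nabla G(\phi_0)$;
- contact and exchange terms proportional to $G(\phi_0)$.

The two-derivative vertices are ${\rm O}(n)$ invariant. The flavour structure of the third kind is therefore built from the symmetric tensor $G_{rstq}(\phi_0)$ and Kronecker deltas. It drops out in two cases:

**(a)** five tensor-multiplet legs;

**(b)** four tensor-multiplet legs, antisymmetrised in flavour, and one graviton-multiplet leg.

We use only these cases. For a tensor-multiplet state with $\mu=z$, contracting the antisymmetric part of (2.6) with $\xi$ gives

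$$
\phi=\tfrac i2\,\xi\cdot\lambda . \tag{4.7}
$$

**The Wess–Zumino term.** Take $\mu_j=z_j$ on all legs, and take $\lambda_1,\dots,\lambda_4$ generic. In case (a) let $\lambda_5=z_5$, so that leg 5 is a pure $H$. In case (b) let $\lambda_5$ be generic.

The determinant terms vanish, because all $z_j$ lie in the three-dimensional space annihilated by $\xi$. What remains is a nonzero multiple of

$$
(d\Omega_I)_{r_1r_2r_3r_4}\;\phi_1\phi_2\phi_3\phi_4\;p_1\wedge p_2\wedge p_3\wedge(dB^I)_5 . \tag{4.8}
$$

The kinematic factor is generically nonzero. The three-form $p_1\wedge p_2\wedge p_3$ has both self-dual and anti-self-dual parts, and the three-form on leg 5 is the square of a spinor that may be chosen freely. The remaining condition $p_4^2=0$ can be met by rescaling $p_5$.

Cases (a) and (b) together cover all values of $I$, so (2.8) gives $d\Omega_I=0$ at every point. As $\mathbb H^n$ is contractible, $\Omega_I$ is exact and may be dropped.

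**The Codazzi equation.** In case (a) the amplitude is now

$$
A=\sum_{j=1}^5 t_j\,\phi_j\,\langle\lambda_1\cdots\widehat{\lambda_j}\cdots\lambda_5\rangle\langle\mu_1\cdots\widehat{\mu_j}\cdots\mu_5\rangle,\qquad t_j:=\nabla_{r_j}G_{r_1\cdots\widehat{r_j}\cdots r_5}(\phi_0), \tag{4.9}
$$

where a hat denotes omission.

Set $\lambda_j=\mu_j=z_j$ for $j=3,4,5$, so that $\phi_3=\phi_4=\phi_5=0$. For generic momenta $z_3,z_4,z_5$ span the kernel of $\xi$. Hence $\langle x\,z_3z_4z_5\rangle=\nu\,(\xi\cdot x)$ for every spinor $x$, with $\nu\neq0$. Using (4.7), we find

$$
\begin{aligned}
A(z_1,\mu_2,z_3,z_4,z_5)&=\tfrac i2\,\nu^2\,t_1\,(\xi\cdot\lambda_1)(\xi\cdot\lambda_2)(\xi\cdot\mu_2),\\
A(\mu_1,z_2,z_3,z_4,z_5)&=\tfrac i2\,\nu^2\,t_2\,(\xi\cdot\lambda_1)(\xi\cdot\lambda_2)(\xi\cdot\mu_1).
\end{aligned}\tag{4.10}
$$

The Ward identity (2.9) requires $t_1=t_2$, that is,

$$
\nabla_mG_{rstq}=\nabla_rG_{mstq}. \tag{4.11}
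$$

### 4.4 The prepotential

Codazzi tensors on spaces of constant curvature are known to have potentials [19]. We give a short derivation suited to our case. On the cone $X^I=\rho\,v^I$, $\rho>0$, define

$$
\mathcal G_{IJKL}:=\rho^{-1}\,G_{rstq}\,v^r_Iv^s_Jv^t_Kv^q_L . \tag{4.12}
$$

This tensor has degree $-1$ and satisfies $X^I\mathcal G_{IJKL}=0$. Contracting $\partial_M\mathcal G_{IJKL}$ with $X$ on any one of its five indices therefore gives $-\mathcal G$. Its purely tangential components are $\rho^{-2}\nabla_mG_{rstq}$. Thus (4.11) holds if and only if $\partial_M\mathcal G_{IJKL}$ is totally symmetric. The cone is convex, so by the Poincaré lemma this is equivalent to $\mathcal G_{IJKL}=\partial_I\partial_J\partial_K\partial_LF$ for some function $F$.

The third derivatives of $(X\cdot\partial-3)F$ equal $X^I\mathcal G_{IJKL}=0$, so this function is a polynomial of degree at most two. The operator $X\cdot\partial-3$ is invertible on such polynomials. We may therefore choose $F$ homogeneous of degree three, and it is then unique up to a cubic polynomial.

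Conversely, every $F$ of degree three defines a tensor of the form (4.12) that obeys (4.11).

This proves that every invariant has the form (1.1). For uniqueness, note that the three-graviton amplitude of (1.1) is (4.2) with $c=b_Iv^I$, which determines $b$. After subtracting $\mathcal L_{\rm GS}[b]$, the amplitude (4.5) determines $G$.

It is useful to express $G$ in terms of $f:=F|_{\mathbb H^n}$. Let $N$ be a unit tangent vector at $v$, and regard $f$ as a function of arc length along the corresponding geodesic. Then $F(v+sN)=(1-s^2)^{3/2}f({\rm artanh}\,s)$. Four derivatives at $s=0$ give $f''''-10f''+9f$. Polarising in $N$, we obtain

$$
G_{rstq}=\nabla_{(r}\nabla_s\nabla_t\nabla_{q)}f-10\,\delta_{(rs}\nabla_t\nabla_{q)}f+9\,\delta_{(rs}\delta_{tq)}f . \tag{4.13}
$$

## 5 Full superspace invariants

We now show that every $F$ occurs. The supersymmetry algebra of the theory closes on shell and defines a curved superspace [20], in which the scalars are superfields. For any smooth function $f$ on $\mathbb H^n$, the integral

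$$
I[f]=\int d^6x\,d^8\theta\,E\,f(\phi) \tag{5.1}
$$

is an invariant of weight four. Its bosonic Lagrangian is built from torsions, curvatures and covariant derivatives of $\phi$, so it has no Green–Schwarz term. By section 4 it is equivalent to a determinant term, with some coefficient $\hat G[f]$ obeying (4.11).

The value of $\hat G[f]$ at $\phi_0$ is read off from a four-point amplitude. It therefore depends linearly on finitely many derivatives of $f$ at $\phi_0$, and $f\mapsto\hat G[f]$ is an ${\rm SO}(1,n)$-covariant differential operator. We will identify this operator without expanding (5.1) in components.

Suppose that $f$ and its first three derivatives vanish at $\phi_0$. Then $I[f]$ starts at quartic order in the fields, with a flat superspace integral of free tensor multiplets. These obey

$$
D^1_\alpha\phi^r=\chi^r_\alpha,\qquad D^1_\alpha\chi^r_\beta=0,\qquad D^2_\beta\chi^r_\alpha\propto M^r_{\alpha\beta}, \tag{5.2}
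$$

where the superscripts on $D$ are ${\rm SU}(2)$ indices.

Write the fermionic measure as $(D^2)^4(D^1)^4$. The first four derivatives turn $f$ into $f_{rstq}\,\chi^r_1\chi^s_2\chi^t_3\chi^q_4$, where $f_{rstq}$ is the fourth derivative at $\phi_0$. A purely bosonic term then requires one $D^2$ on each $\chi$. The result is a nonzero multiple of $f_{rstq}{\rm Det}(M^r,M^s,M^t,M^q)$, and we normalise the measure so that the multiple is one.

It follows that the difference between $\hat G[f]$ and (4.13) is a differential operator of order at most three. It satisfies (4.11) for every $f$. Its principal symbol $\sigma_{rstq}(k)$ must therefore obey $k_m\sigma_{rstq}=k_r\sigma_{mstq}$. Applying this four times gives

$$
k_1^4\,\sigma_{rstq}=k_rk_sk_tk_q\,\sigma_{1111}. \tag{5.3}
$$

For $n\geq2$, setting $r=s=t=q=2$ shows that $k_1^4$ divides $\sigma_{1111}$. Since $\sigma$ has degree at most three, $\sigma_{1111}=0$, and then $\sigma=0$. So the difference vanishes.

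The theory with $n=1$ is the consistent truncation of the theory with $n=2$ to the fixed locus of a reflection in ${\rm O}(2)$. Both (5.1) and (4.13) restrict to that locus, so the conclusion holds for $n=1$ as well.

We have shown that

$$
I[f]\simeq\int d^6x\,e\,F_{IJKL}(v)\,{\rm Det}(M^I,M^J,M^K,M^L),\qquad F(\rho v)=\rho^3f(v). \tag{5.4}
$$

This completes the proof of (1.1). For one tensor multiplet it reads

$$
I[f]\simeq\int d^6x\,e\,\big[(\partial_\phi^2-1)(\partial_\phi^2-9)f\big]\det M . \tag{5.5}
$$

## 6 Off-shell curvature squared invariants

### 6.1 A family of invariants in a dilaton-Weyl background

We now take $n=1$ and use the conformal superspace of [21], in the notation of [1]. The dilaton-Weyl multiplet contains a primary superfield $\Phi$ of dimension two, with lowest component $\sigma$, obeying $\nabla^{(i}_\alpha\nabla_\beta^{j)}\Phi=0$. The compensator is a linear multiplet $L^{ij}$ of dimension four, with $L^2=\frac12L^{ij}L_{ij}$.

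The dilaton $\phi=\ln(\Phi/L^{1/2})$ is a dimensionless primary. The gauge $L=1$ is the Einstein frame and the gauge $\Phi=1$ is the string frame.

We use three facts from [12]. First, the operator $\nabla^{ijkl}=-\frac1{96}\varepsilon^{\alpha\beta\gamma\delta}\nabla_\alpha^{(i}\nabla^j_\beta\nabla^k_\gamma\nabla_\delta^{l)}$ maps any primary scalar $U$ of dimension six to an $\mathcal O(4)$ multiplet. Second, this multiplet can be paired with the $\mathcal O^*(4)$ multiplet $L^{-1}$ in the $A$ action principle of [21]. Third, the resulting action is a fixed multiple of $\int d^6x\,d^8\theta\,E\,L^{-1}U$.

Let $S[f]$ be the $A$ action of

$$
A_\alpha{}^{ijk}=-iL^{-1}\nabla_{\alpha l}\mathbb L^{ijkl}-5i\,\mathbb L^{ijkl}\nabla_{\alpha l}L^{-1},\qquad\mathbb L^{ijkl}=\nabla^{ijkl}\big(L^{3/2}f(\phi)\big). \tag{6.1}
$$

It is invariant off shell, with all fermions and auxiliary fields included. The fourth invariant of [1] is $S[1]$.

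On the two-derivative shell and in the gauge $L=1$, $S[f]$ is a fixed multiple of $I[f]$. In appendix B we evaluate the component Lagrangian of [1] and find

$$
S[1]\simeq-\frac{45}{64}\int d^6x\,e\,\det M . \tag{6.2}
$$

The relative coefficients in (2.5), and the cancellation of all dependence on $T$, are predictions of section 4 that this calculation confirms. Comparison with (5.5) fixes the normalisation:

$$
S[f]\simeq-\frac5{64}\int d^6x\,e\,\big[(\partial_\phi^2-1)(\partial_\phi^2-9)f\big]\det M . \tag{6.3}
$$

### 6.2 The curvature squared term

Two members of the family vanish off shell. For $f=e^{3\phi}$ we have $\mathbb L^{ijkl}=\nabla^{ijkl}\Phi^3=0$, since at least two of the four symmetrised derivatives act on the same $\Phi$. For $f=e^\phi$ the action is proportional to $\int d^6x\,d^8\theta\,E\,\Phi$. This is a total derivative, because $\Phi=\nabla^i_\alpha V^\alpha_i$ for a primary prepotential $V^\alpha_i$ [1]. These two cases confirm two of the roots in (6.3).

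To find the curvature squared term, keep an arbitrary metric, set $L^{ij}=\delta^{ij}$, take $\phi$ constant, and set all other independent fields to zero. For $f=e^{k\phi}$ the Lagrangian is, up to a total derivative,

$$
e\,e^{k\phi}\big(\alpha(k)R_{abcd}R^{abcd}+\beta(k)R_{ab}R^{ab}+\gamma(k)R^2\big). \tag{6.4}
$$

Each power of $k$ comes with a differentiated factor of $\phi$. On this background all descendants of $\phi$ of dimension below two vanish. The total dimension is four, so $\alpha,\beta,\gamma$ are polynomials of degree at most two.

The three terms in (6.4) are independent modulo total derivatives in six dimensions. Hence all three polynomials vanish at $k=1$ and $k=3$. At $k=0$, appendix B gives $\alpha=\gamma=0$ and $\beta=-15/32$. By linearity in $f$, the curvature squared term is therefore

$$
h(\phi)\,R_{ab}R^{ab},\qquad h=-\frac5{32}(\partial_\phi-1)(\partial_\phi-3)f . \tag{6.5}
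$$

Every smooth $h$ arises in this way. The action $S_h:=S[f]$ depends only on $h$, since the two homogeneous solutions for $f$ give zero. Substituting (6.5) into (6.3) gives (1.2). In particular, $S_h$ is trivial on shell exactly when $h$ is a combination of $e^{-\phi}$ and $e^{-3\phi}$.

The equation $\frac12(h''+4h'+3h)=G$ can be solved for any $G(\phi)$, so every determinant term has an off-shell completion. Now consider an off-shell invariant that reduces, at vanishing auxiliary fields, to a covariant Lagrangian plus a multiple of $B\wedge{\rm tr}\,R\wedge R$. Here $B$ is the two-form of the dilaton-Weyl multiplet. By (1.1), its bosonic part is equivalent to that of

$$
a\,S_{{\rm Riem}^2}+S_h \tag{6.6}
$$

for some constant $a$ and function $h$. The second component of $b_I$ in (1.1) multiplies the dual two-form, which is not a field of this off-shell multiplet.

### 6.3 The Gauss–Bonnet invariant

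The Gauss–Bonnet and Riemann squared invariants of [1] have the same Green–Schwarz term. Their difference is therefore equivalent to $G(\phi)\det M$, and $G$ can be read off in the sector $B=0$.

In the string frame the difference is then $-4R_{ab}R^{ab}+R^2$. The field equations are $R_{ab}=-2\nabla_a\nabla_b\phi$ and $\Box\phi=2(\partial\phi)^2$. They imply $R=-4(\partial\phi)^2$ and

$$
\int e\,(\nabla_a\nabla_b\phi)^2\simeq\int e\,\big[(\Box\phi)^2-R^{ab}\partial_a\phi\,\partial_b\phi\big]\simeq2\int e\,(\partial\phi)^4 . \tag{6.7}
$$

The difference is thus equivalent to $(-32+16)(\partial\phi)^4$. Passing to the Einstein frame, we obtain

$$
S_{\rm GB}-S_{{\rm Riem}^2}\simeq-16\int d^6x\,e\,e^{\phi}\det M . \tag{6.8}
$$

This identifies the quartic polynomial of [8] as a determinant, and its $(\partial\phi)^4$ coefficient agrees with theirs.

It also checks (1.2). The Ricci squared term of the difference corresponds to $h=-4e^\phi$. For this $h$, equation (1.2) gives precisely $-16e^\phi$.

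The scalar curvature squared invariant is trivial on shell [8]. Equations (6.2) and (6.8) then show that the four invariants of [1] span a three-dimensional space. It is generated by $S_{{\rm Riem}^2}$ and the determinant terms with $G=1$ and $G=e^\phi$.

## 7 Supersymmetric solutions

Consider any bosonic solution of the two-derivative theory with a Killing spinor $\xi^{\alpha i}$. The symplectic Majorana condition makes $\xi^{\alpha1}$ and $\xi^{\alpha2}$ linearly independent wherever they are nonzero. By (2.3), both are annihilated by every $M^r$. The rows of all the $M^r$ thus lie in one two-dimensional space, and

$$
{\rm Det}(M^r,M^s,M^t,N)=0 \tag{7.1}
$$

for an arbitrary matrix $N$.

The determinant term in (1.1) and its first variation therefore vanish on the solution, for every $F$. Up to field redefinitions, the four-derivative source in the field equations about a supersymmetric solution depends only on $b_I$. In particular, the Gauss–Bonnet and Riemann squared invariants correct all such solutions in the same way. This is a general six-dimensional counterpart of the observation made for particular five-dimensional black holes in [10].

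## 8 Conclusion

We have determined all bosonic four-derivative couplings of $\mathcal N=(1,0)$ supergravity with tensor multiplets. They are labelled by a Green–Schwarz vector and a prepotential of degree three. The coefficient of the Riemann tensor squared is necessarily $b_Iv^I$, so for one tensor multiplet it is a combination of $e^{\phi}$ and $e^{-\phi}$. The quartic couplings are far less constrained and contain a free function of the moduli. For one tensor multiplet they all have off-shell completions, whose curvature squared term is $h(\phi)R_{ab}R^{ab}$.

The classification concerns bosonic Lagrangians at first order in the deformation. We have proved that fermionic completions exist, but not that they are unique. The off-shell invariants are given exactly in superspace. In components we have computed only their curvature squared term and their bosonic on-shell value.

A natural next step is to include vector multiplets, hypermultiplets and gaugings. It would also be interesting to compute $F$ in string compactifications. By section 7, this requires information beyond the leading corrections to supersymmetric solutions.

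## A Quartic contact amplitudes

We evaluate the quadrilinear Lorentz invariants of $P,H,T$ on plane waves with

$$
P_j\propto p_j,\qquad H_j=\lambda_j\lambda_j,\qquad T_j=\tilde\lambda_j\tilde\lambda_j .
$$

The number of invariants follows from (3.2). Write $\tilde p^{\alpha\beta}=\frac12\varepsilon^{\alpha\beta\gamma\delta}p_{\gamma\delta}$ and $s_{jk}=p_j\cdot p_k$. We use momentum conservation, the relations $\tilde p_j\lambda_j=0$ and $\tilde\lambda_jp_j=0$, and the Clifford algebra.

| Legs $1234$ | Number | Amplitudes, up to nonzero constants |
|---|---|---|
| $PPPP$ | 3 | $s_{12}^2,\ \ s_{13}^2,\ \ s_{14}^2$ |
| $PPPH$ | 1 | $0$ |
| $PPHH$ | 1 | $(\lambda_3\tilde p_1\lambda_4)^2$ |
| $PPHT$ | 2 | $s_{12}(\lambda_3\cdot\tilde\lambda_4)^2,\ \ (s_{13}-s_{14})(\lambda_3\cdot\tilde\lambda_4)^2$ |
| $PHHT$ | 1 | $(\lambda_2\tilde p_1\lambda_3)(\lambda_2\cdot\tilde\lambda_4)(\lambda_3\cdot\tilde\lambda_4)$ |
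| $HHHH$ | 1 | $\langle\lambda_1\lambda_2\lambda_3\lambda_4\rangle^2$ |
| $HHTT$ | 3 | $x^2,\ \ xy,\ \ y^2$ |
| $PHHH$, $HHHT$ | 0 | none |

Here $x=(\lambda_1\cdot\tilde\lambda_3)(\lambda_2\cdot\tilde\lambda_4)$ and $y=(\lambda_1\cdot\tilde\lambda_4)(\lambda_2\cdot\tilde\lambda_3)$. The remaining cases follow by exchanging $H$ and $T$.

The $PPPH$ invariant is the wedge product. It vanishes by momentum conservation and $p_4\wedge H_4=0$. The $PPHH$ invariant is $(\lambda_3\tilde p_1\lambda_4)(\lambda_3\tilde p_2\lambda_4)$. The second $PPHT$ invariant is $(\lambda_3\cdot\tilde\lambda_4)\,\tilde\lambda_4(p_1\tilde p_2-p_2\tilde p_1)\lambda_3$.

For generic momenta any two spaces $\Lambda_{p_j}$ are complementary. All spinor brackets in the table are then generically nonzero, and $x/y$ varies with $\lambda_1$. The amplitudes in each row other than $PPPH$ are therefore linearly independent, as required in section 4.2.

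To derive (2.5), note that $\det M$ is invariant under transposition and hence even in $P$. By the table, it is a combination of the three terms shown there. Take $P=p\,e^2$ and $H=\eta\,(e^{012}+*e^{012})$. Then $M$ is $\gamma^2$ times $p\pm\eta\,\gamma^{01}$, so $\det M=(p^2-\eta^2)^2$. On the other hand, $P^aP^bH^2_{ab}=-2p^2\eta^2$ and $H^2_{ab}H^{2\,ab}=24\eta^4$. This fixes the coefficients.

## B The linear multiplet invariant

We start from the bosonic Lagrangian in appendix C of [1]. Set $L^{ij}=\delta^{ij}$, and set to zero the dilatation connection, the ${\rm SU}(2)$ connection and the four-form. Define

$$
S_{ab}=-R_{ab}+\tfrac1{10}\eta_{ab}R,\qquad S=S^a{}_a .
$$

In this appendix $\nabla$ and $\Box$ denote conformal derivatives and $\mathcal D$ is the Lorentz-covariant derivative. The general formulae in section 7.1 of [1] give

$$
\begin{gathered}
\nabla_aL^{ij}=0,\qquad\nabla_a\nabla_bL^{ij}=S_{ab}L^{ij},\qquad\Box D=\mathcal D^2D+\tfrac12SD,\\
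\Box^2L^{ij}=\big(\mathcal D^2S+S_{ab}S^{ab}+\tfrac32S^2\big)L^{ij}.
\end{gathered}\tag{B.1}
$$

The $S^2$ terms cancel. Up to a total derivative, the Lagrangian becomes

$$
e^{-1}\mathcal L=-\tfrac{15}{32}\big(S_{ab}+T^-_{acd}T^-_b{}^{cd}\big)^2-\tfrac1{20}D(D-R)-\tfrac{15}8\big(\mathcal D^aT^-_{acd}\big)^2 . \tag{B.2}
$$

In the dilaton-Weyl multiplet, with $\sigma=e^\phi$, the self-dual part of $dB$ is $e^\phi H$. The composite fields are

$$
T^-=-\tfrac12T,\qquad D=\tfrac{15}4\big(P^2+\mathcal D^aP_a\big)-\tfrac34R-\tfrac58H_{abc}T^{abc}. \tag{B.3}
$$

For constant $\phi$ and $B=0$ we have $D=-\frac34R$. Using $S_{ab}S^{ab}=R_{ab}R^{ab}-\frac7{50}R^2$, we find that the $R^2$ terms cancel:

$$
e^{-1}\mathcal L=-\tfrac{15}{32}R_{ab}R^{ab}. \tag{B.4}
$$

This agrees with the action in section 7.2 of [1]. Section 7.3 of [1] quotes different coefficients. The difference comes from the sign of the $S_{ab}S^{ab}$ term in $\Box^2L$ and from the $R^2$ term in $\Box D$, which there do not match the general formulae leading to (B.1).

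Finally, we impose the field equations (2.2). They give $R=P^2$ and

$$
\begin{gathered}
S_{ab}+T^-_{acd}T^-_b{}^{cd}=-P_aP_b-\tfrac14H^2_{ab}+\tfrac1{10}\eta_{ab}P^2,\\
D=3P^2,\qquad\big(\mathcal D^aT^-_{acd}\big)^2=\tfrac14P^aP^bH^2_{ab}.
\end{gathered}\tag{B.5}
$$

Since $H^2_{ab}$ is traceless, (B.2) becomes

$$
\begin{aligned}
e^{-1}\mathcal L&\simeq-\tfrac{15}{32}\Big[\tfrac{43}{50}(P^2)^2+\tfrac12P^aP^bH^2_{ab}+\tfrac1{16}H^2_{ab}H^{2\,ab}\Big]-\tfrac3{10}(P^2)^2-\tfrac{15}{32}P^aP^bH^2_{ab}\\
&=-\tfrac{45}{64}\Big[(P^2)^2+P^aP^bH^2_{ab}+\tfrac1{24}H^2_{ab}H^{2\,ab}\Big].
\end{aligned}\tag{B.6}
$$

By (2.5), this is (6.2).
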